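\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathsf f}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ps}{\mathbf P^*}
\DeclareMathOperator{\dist}{dist}
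\DeclareMathOperator{\capa}{cap}

\title[Tails, maximum and repulsion of anharmonic surfaces]{The tails, maximum and entropic repulsion\\ of anharmonic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the integer-valued $|\nabla\phi|^p$ model on a cube of side $L$ in $\Z^d$, at low temperature. For $d=2$ and $1<p\le2$, Lubetzky, Martinelli and Sly (2016) found the asymptotics of its height tail, of its maximum, and of the height to which a hard floor repels it. For $2<p<\infty$ they obtained these only up to constant factors, and the sharp asymptotics remained open.

We determine all three for every $d\ge2$ and $1<p\le\infty$. When $p>d$, the height at a site exceeds $h$ with probability $\exp(-(\fc+o(1))h^d)$, where $\fc$ is the capacity of a point with respect to the surface tension. Given this event, the surface takes the shape of a capacity minimizer. To leading order, the maximum is $(d\log L/\fc)^{1/d}$, and a floor lifts the surface to height $(\log L/\fc)^{1/d}$. The proof also applies, at every temperature, to real-valued surfaces in $d\ge3$ with a uniformly convex potential of growth $|t|^p$, $p>2$. For the anharmonic crystal with potential $t^2+t^4$ on $\Z^3$, it gives a maximum of $(3\log L/\fc)^{1/3}$ and a height of $(2\log L/\fc)^{1/3}$ above a floor.
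\end{abstract}

\maketitle

\section{Introduction}

The random surface over a finite set $\Lambda\subset\Z^d$, with potential $V$ and zero boundary conditions, is the probability measure
\[
\pi_\Lambda(d\phi)=\frac1{Z_\Lambda}e^{-\cH(\phi)}\,d\phi,\qquad \cH(\phi)=\sum_{e}V(\nabla_e\phi),
\]
on functions $\phi$ that vanish off $\Lambda$. The sum runs over the edges of $\Z^d$, each with a fixed orientation. We treat two families.
\begin{itemize}
\item[(Z)] \emph{The $|\nabla\phi|^p$ model.} Here $d\ge2$, the heights are integers, $d\phi$ is counting measure, and $V(t)=\beta|t|^p$ with $1<p\le\infty$ and $\beta\ge\beta_0(d)$ large. The case $p=\infty$ is the restricted Solid-On-Solid model, where $V(0)=0$, $V(\pm1)=\beta$, and $V=\infty$ otherwise.
\item[(R)] \emph{The anharmonic crystal.} Here $d\ge3$, the heights are real, and $d\phi$ is Lebesgue measure. The potential is even and $C^2$, with $V(0)=0$. For some $2<p<\infty$ and $c,C,\beta>0$, it satisfies $c\le V''(t)\le C(1+|t|^{p-2})$ and $V(t)/|t|^p\to\beta$ as $t\to\infty$. An example is $\beta(t^2+|t|^p)$, for any $\beta>0$.
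\end{itemize}
Write $\Lambda_L=\{1,\dots,L\}^d$, and let $\pi_L^+$ be $\pi_{\Lambda_L}$ conditioned on $\phi\ge0$ (a hard floor). Let $\pi_\infty$ be any weak limit point of $\pi_\Lambda$ along cubes increasing to $\Z^d$, and let $o$ be the origin.

In both families the surface is localized. Its maximum is attained at rare, isolated peaks, called \emph{pinnacles}. A floor forbids deep downward pinnacles, and the surface rises to make room for them, an effect known as \emph{entropic repulsion}. Both effects are governed by the probability that $\phi_o\ge h$, whose rate we determine.

\subsection{Previous work on pinnacles and entropic repulsion}

\subsubsection{Integer-valued surfaces}
Bricmont, El Mellouki and Fr\"ohlich \cite{BEF86} proved entropic repulsion for $p=1,2$. For $d=2$ and $p=1$, the height and shape of the repelled surface were found by Caputo et al.~\cite{CLMST16}. For $d=2$ and $p>1$, Lubetzky, Martinelli and Sly expressed the maximum and the height above a floor in terms of the tail of $\phi_o$, and estimated this tail as follows.

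\begin{theoremA}[\cite{LMS16}]\label{thm:LMS}
Consider \textup{(Z)} with $d=2$. As $h\to\infty$, the quantity $-\log\pi_\infty(\phi_o\ge h)$ is
\begin{enumerate}
\item $(c_p\beta+o(1))h^p$ for some $c_p>0$, if $1<p<2$;
\item $(2\pi\beta+o(1))h^2/\log h$, if $p=2$;
\item between two positive constant multiples of $\beta h^2$, if $2<p<\infty$;
\item between $(4\beta+2\log\frac{27}{16}\pm\eps_\beta)h^2$, where $\eps_\beta\to0$ as $\beta\to\infty$, if $p=\infty$.
\end{enumerate}
\end{theoremA}

The last two cases do not give a limit at any fixed $\beta$, and hence give no law of large numbers for the maximum or for the height above a floor. Chen and Lubetzky \cite{CL25,CL26} have since found the local and global limits of the top level lines for all $1<p<\infty$, on scales defined implicitly through the same tail. In \cite[\S8.2]{CL26} they show that, for $1<p<2$, the rate for raising a finite set is its lattice $p$-capacity. They note in \cite[\S8.1]{CL26} that the constant for $p>2$ is unknown, and do not pursue it. In high dimensions, Peled \cite{Pe17} showed that a uniform integer-valued Lipschitz function has a range of order $(\log L)^{1/d}$.

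\subsubsection{Real-valued surfaces}
For the Gaussian free field in $d\ge3$, the height above a floor was found by Bolthausen, Deuschel and Zeitouni \cite{BDZ95}. Deuschel and Giacomin \cite{DG00} showed that its order is still $\sqrt{\log L}$ when $V''$ is bounded above and below. They also raised the question of the tails when $V$ grows faster than quadratically. For $V(t)=t^2+|t|^p$, Magazinov and Peled \cite{MP22} proved tail bounds of the form $\exp(-ch^{p\wedge d})$, with an extra factor $(\log h)^{1-d}$ in the exponent when $p=d$. Their constants are not sharp.

\subsection{Main results}
For $p<d$, define the lattice capacity of a point by
\[
\capa_p=\inf\Big\{\sum_e|\nabla_ef|^p:\ f:\Z^d\to\R\text{ finitely supported},\ f(o)=1\Big\}.
\]
Let $\omega_d$ be $d$ times the volume of the unit ball of the $\ell^{d/(d-1)}$ norm on $\R^d$, so that $\omega_2=2\pi$.

For $p>d$, let $\sigma:\R^d\to[0,\infty]$ be the surface tension. This is the excess free energy per site of a surface with a given slope, defined in \eqref{eq:sigma} below. Let $\cU$ be the set of continuous functions in $W^{1,1}_{\rm loc}(\R^d)$ that tend to $0$ at infinity, and put
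\begin{equation}\label{eq:cap}
\cE(u)=\int_{\R^d}\sigma(\nabla u)\,dx,\qquad \fc=\inf\{\cE(u):u\in\cU,\ u(0)\ge1\}.
\end{equation}
We set $\cE=\infty$ off $\cU$. Finally, define
\[
I(h)=\begin{cases}\beta\capa_p\,h^p& p<d,\\ \beta\omega_d\,h^d(\log h)^{1-d}&p=d,\\ \fc\,h^d&p>d,\end{cases}
\qquad\qquad
\theta=\begin{cases}1&\text{in (Z)},\\2&\text{in (R)}.\end{cases}
\]

\begin{theorem}[Height tail]\label{thm:tail}
In \textup{(Z)} and in \textup{(R)}, the constants in $I$ are positive and finite, and
\[
\pi_\Lambda(\phi_o\ge h)=\exp\big(-(1+o(1))I(h)\big)\qquad\text{as }h\to\infty,
\]
along any cubes $\Lambda=\Lambda(h)$ with $\dist(o,\Lambda^c)/h\to\infty$. The same holds for $\pi_\infty$. The upper bound holds uniformly over all cubes.
\end{theorem}

For $a>0$, let $h_a=h_a(L)$ be the largest solution of $I(h)=a\log L$.

\begin{theorem}[Maximum and height above a floor]\label{thm:max}
In \textup{(Z)} and in \textup{(R)}, as $L\to\infty$:
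\begin{enumerate}
\item under $\pi_{\Lambda_L}$, we have $\max_x\phi_x/h_d\to1$ in probability;
\item under $\pi_L^+$, we have $L^{-d}\sum_{x\in\Lambda_L}|\phi_x/h_\theta-1|\to0$ in probability.
\end{enumerate}
\end{theorem}

In the setting of Theorem~\ref{thm:LMS} with $2<p\le\infty$, the maximum is therefore asymptotic to $\sqrt{2\log L/\fc}$, and the height above a floor to $\sqrt{\log L/\fc}$. For the potential $t^2+t^4$, both have order $(\log L)^{1/3}$ if $d=3$, order $(\log L)^{1/4}(\log\log L)^{3/4}$ if $d=4$, and order $(\log L)^{1/4}$ if $d\ge5$. The cases $d=2$, $p\le2$ of the two theorems are due to \cite{LMS16}.

The next theorem describes the pinnacle itself. Extend $\phi$ to $\R^d$ by multilinear interpolation, and let $u_h(x)=\phi(hx)/h$. Equip $C(\R^d)$ with the topology of locally uniform convergence.

\begin{theorem}[Shape of a pinnacle]\label{thm:shape}
Let $p>d$. The infimum in \eqref{eq:cap} is attained. If $\cO\subset C(\R^d)$ is open and contains all the minimizers, then $\pi_\Lambda(u_h\in\cO\mid\phi_o\ge h)\to1$ along any cubes with $\dist(o,\Lambda^c)/h\to\infty$.
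\end{theorem}

\begin{remark*}
The minimizer is unique if $\sigma$ is strictly convex. For $p<\infty$, strict convexity is a theorem of Sheffield \cite[Ch.~8]{Sh05}. We do not use it.
\end{remark*}

\begin{corollary}\label{cor:ratio}
In \textup{(Z)} with $p>d$,
\[
\frac{\pi_\infty(\phi_o=h+1)}{\pi_\infty(\phi_o=h)}=\exp\big(-(d\fc+o(1))h^{d-1}\big).
\]
\end{corollary}

For $d=2<p$, the scales of consecutive level lines in \cite{CL25,CL26} thus differ by a factor of $\exp((2+o(1))\sqrt{\fc\log L})$.

\subsection{Proof ideas}

\subsubsection*{Mesoscopic cubes}
When $p\le d$, the cost of a pinnacle is to leading order the energy of one deterministic profile. When $p>d$, a pinnacle has width of order $h$ and slopes of order one. Its energy and its entropy are then both of order $h^d$, and no single configuration accounts for its probability.

Our argument resembles the method of \cite[\S3]{CL26} for estimating the probability of a floor event. There, single-site rates are replaced by the rate of a mesoscopic cube, which is defined implicitly. One inequality comes from multiplying over cubes, and the other from exposing a grid that decouples them. We work with cubes on two scales. Inside a pinnacle, cubes much smaller than $h$ each pay a rate that depends on their slope, and these rates add up to $\cE$. In $\Lambda_L$, where we expose a grid as in \cite{CL26}, cubes of side $O(h)$ each get one chance to produce a pinnacle, which gives Theorem~\ref{thm:max}.

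\subsubsection*{Decoupling by convexity}
In \cite{CL26} the cubes are decoupled by loops of sites at height zero. Such loops are absent on the slopes of a pinnacle, and absent altogether in (R). We use instead that the partition function outside a family of cubes is an even, log-concave function of the heights inside them, and so is largest when those heights vanish. This yields a product bound for arbitrary events in the cubes (Proposition~\ref{prop:decouple}), with an error of boundary order that does not depend on $\Lambda$.

\subsubsection*{The far field}
Large deviation principles for surface shapes in bounded domains are known \cite{DGI00,Sh05,KoL14}. Section~\ref{sec:cube} follows the gluing arguments of that theory, with proofs included. Those principles have speed $|\Lambda|$ and do not see a pinnacle with $h^d\ll|\Lambda|$. The product bound works at speed $h^d$, but it only measures gradients. To exclude profiles that fail to return to height zero, we show that the average height of a large cube is very costly to move.

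\subsection{Organization}
Section~\ref{sec:prelim} proves the moment bounds and the decoupling. Section~\ref{sec:cube} constructs $\sigma$. Section~\ref{sec:pinnacle} proves Theorems~\ref{thm:tail} and~\ref{thm:shape} and Corollary~\ref{cor:ratio} for $p>d$. Section~\ref{sec:small-p} proves Theorem~\ref{thm:tail} for $p\le d$, and can be read directly after Section~\ref{sec:prelim} and the statement of Proposition~\ref{prop:rate}. Section~\ref{sec:floor} proves Theorem~\ref{thm:max}.

\subsection{Open problems}
We have no closed form for $\fc$, and no estimate of the second-order term in Theorem~\ref{thm:tail}. It would also be interesting to treat (Z) throughout its rigid phase, and to allow $V(t)=|t|^p$ in (R).

\section{Preliminaries}\label{sec:prelim}

A \emph{cube} is a translate of some $\{1,\dots,n\}^d$, and $Q_n=[-n,n]^d\cap\Z^d$. For a cube $B$, let $\partial B$ be the set of its sites that have a neighbor outside $B$, and let $B^\circ=B\setminus\partial B$. Write $\bar\phi_B$ for the average of $\phi$ on $B$, and $\cH_B$ for the energy of the edges inside $B$. The \emph{weight} of a set $\cA$ of configurations on $B$ is
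\[
W_B(\cA)=\int_{\cA}e^{-\cH_B(\phi)}\,d\phi .
\]
We say that $\phi$ is \emph{pinned} to a real function $\psi$ on a set $T$ if $\phi_x\in[\psi_x,\psi_x+1)$ for all $x\in T$. In both (Z) and (R), such configurations on $T$ have total measure one. Put $\Ps(\cdot)=\sup_\Lambda\pi_\Lambda(\cdot)$, the supremum being over all cubes. The constants $c,C>0$ may depend on $d$ and $V$, and may change from line to line.

Since $V$ is convex, the FKG inequality holds, and the measure is stochastically increasing in the boundary conditions, with or without a floor (see, e.g., \cite{Sh05}). We will also use that, for $\eta\in(0,1]$ and $a\in\R$,
\begin{equation}\label{eq:tree}
\int\mathbf 1\{|\bar\phi_B-a|\le t\}\,e^{-\eta\cH_B(\phi)}\,d\phi\le(2t+1)\,C_\eta^{|B|}.
\end{equation}
To see this, keep only the edges of a spanning tree, and integrate over their gradients and over the additive constant. If instead the heights on a nonempty subset of $B$ are fixed, a spanning forest rooted there bounds the integral over the other $m$ heights by $C_\eta^m$.

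\subsection{Exponential moments}

\begin{lemma}\label{lem:moments}
Let $\Lambda$ and $B$ be cubes, the latter of side $n$. For every $t\ge1$ and every real edge function $q$ with $|q_e|\le1$,
\begin{align}
\E_{\pi_\Lambda}\exp\Big(\sum_eq_e\nabla_e\phi\Big)&\le\exp\Big(C\sum_eq_e^2\Big),\label{eq:grad}\\
\pi_\Lambda\big(|\bar\phi_B|\ge t\big)&\le2\exp\big(-c\,t^\theta n^{d-\theta}\big).\label{eq:avg}
\end{align}
In \textup{(R)}, both hold for every finite $\Lambda$.
\end{lemma}

\begin{proof}
In (R), the Brascamp--Lieb inequality \cite{BL76} gives $\E e^X\le e^{v(X)/2}$ for every linear $X$. Here $v(X)$ is the variance of $X$ under the Gaussian field on $\Lambda$ with potential $\frac12(\inf V'')t^2$. This variance is at most $C\sum q_e^2$ for $X=\sum q_e\nabla_e\phi$, and at most $Cn^{2-d}$ for $X=\bar\phi_B$.

In (Z) we use the disagreement polymers of \cite{CL25}. Call two edges adjacent if they lie on a common unit square. A polymer $\gamma$ is a connected component of the edges with nonzero gradient, together with those gradients. Let $\|\gamma\|$ be the sum of their absolute values. The gradient field on $\gamma$ is curl-free, so it equals $\nabla\phi_\gamma$ for a unique $\phi_\gamma$ that vanishes off $\Lambda$. Thus $\phi=\sum\phi_\gamma$ and $\cH(\phi)=\sum\cH(\phi_\gamma)$.

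Each polymer can be deleted, or have its sign reversed, without affecting the others. By sign reversal, $\E e^X=\E\prod_\gamma\cosh X(\phi_\gamma)$ for linear $X$. By deletion, given polymers $\gamma_i$ are all present with probability at most $\prod_ie^{-\beta\|\gamma_i\|}$. Expanding the product, we obtain
\begin{equation}\label{eq:polymer}
\E e^X\le\exp\Big(\sum_\gamma X(\phi_\gamma)^2\,e^{|X(\phi_\gamma)|-\beta\|\gamma\|}\Big),
\end{equation}
where the sum is over all possible polymers. At most $C(d)^m$ of them have $\|\gamma\|=m$ and contain a given edge.

For $X=\sum q_e\nabla_e\phi$ we have $|X(\phi_\gamma)|\le\|\gamma\|$ and $X(\phi_\gamma)^2\le\|\gamma\|^2\sum_{e\in\gamma}q_e^2$. This gives \eqref{eq:grad} for large $\beta$.

Next take $X=\frac an\sum_{x\in B}\phi_x$ with $a\le1$. On each line parallel to the first axis, $|\phi_\gamma|$ is bounded by its total variation along that line. Also, $\phi_\gamma$ vanishes outside the bounding box of $\gamma$. Hence $|X(\phi_\gamma)|\le\min(\|\gamma\|,\,Ca\|\gamma\|^2/n)$, and $X(\phi_\gamma)=0$ unless $\gamma$ is within distance $C\|\gamma\|$ of $B$. The sum in \eqref{eq:polymer} is therefore at most $Ca^2n^{d-2}$. Markov's inequality with a small constant $a$ gives \eqref{eq:avg}.
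\end{proof}

Taking $n=1$ in \eqref{eq:avg} shows that each $\phi_x$ has an exponential tail, uniformly in $x$ and $\Lambda$.

\subsection{Decoupling of cubes}
We need the following inequality of Klartag and Lehec \cite{KL19} (see also \cite{HKS21}). Suppose that $f_1,\dots,f_4:\Z^m\to[0,\infty)$ satisfy
\[
f_1(x)f_2(y)\le f_3\big(\lfloor\tfrac{x+y}2\rfloor\big)\,f_4\big(\lceil\tfrac{x+y}2\rceil\big)\qquad\text{for all }x,y,
\]
with coordinatewise rounding. Then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.

\begin{lemma}\label{lem:convex}
Let $S\subset\Lambda$, and let $F$ be a set of edges with no endpoint in $\Lambda\setminus S$. For a configuration $\xi$ on $S$, let $G(\xi)$ be the integral of $\exp(-\sum_{e\notin F}V(\nabla_e\phi))$ over the heights in $\Lambda\setminus S$, with $\phi=\xi$ on $S$ and $\phi=0$ off $\Lambda$. Then $G(\xi)\le G(0)$. In \textup{(Z)}, moreover,
\begin{equation}\label{eq:mid}
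G(\xi)G(\xi')\le G\big(\lfloor\tfrac{\xi+\xi'}2\rfloor\big)\,G\big(\lceil\tfrac{\xi+\xi'}2\rceil\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $G$ is even. In (R) it is log-concave by Pr\'ekopa's theorem (see \cite{BL76}). In (Z), the gradients of $\lfloor\frac{\phi+\phi'}2\rfloor$ and $\lceil\frac{\phi+\phi'}2\rceil$ on an edge $e$ add up to $\nabla_e\phi+\nabla_e\phi'$ and differ by at most one. By convexity, their total potential is at most $V(\nabla_e\phi)+V(\nabla_e\phi')$. The Klartag--Lehec inequality now gives \eqref{eq:mid}, and we take $\xi'=-\xi$.
\end{proof}

\begin{lemma}\label{lem:pin}
For every cube $\Lambda$ and $T\subset\Lambda$, we have $|\log Z_\Lambda-\log Z_{\Lambda\setminus T}|\le C|T|$. Consequently, $\ff=\lim_{L\to\infty}L^{-d}\log Z_{\Lambda_L}$ exists and is finite.
\end{lemma}

\begin{proof}
Let $g$ be the density of $\phi|_T$ under $\pi_\Lambda$, so that $g(0)=Z_{\Lambda\setminus T}/Z_\Lambda$. By Lemma~\ref{lem:convex}, $g$ is largest at $0$, so $-\log g(0)$ is at most the entropy of $g$. This entropy is at most the sum of the one-site entropies, which are bounded above by \eqref{eq:avg}. Hence $g(0)\ge e^{-C|T|}$.

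In (Z), $g(0)\le1$. In (R), for $\xi\in[0,1]^T$,
\[
g(\xi)/g(0)=\E_{\pi_{\Lambda\setminus T}}\,e^{\cH(\phi)-\cH(\phi+\xi)}\ge e^{-C|T|},
\]
by Jensen's inequality, since \eqref{eq:grad} bounds the $p$-th moment of each gradient. Integrating over $\xi$ gives $g(0)\le e^{C|T|}$.

Taking $T=\Lambda$ shows that $|\log Z_\Lambda|\le C|\Lambda|$. Next, removing $O(L^d/n+nL^{d-1})$ sites from $\Lambda_L$ leaves a union of non-adjacent cubes of side $n$. Thus $|L^{-d}\log Z_{\Lambda_L}-n^{-d}\log Z_{\Lambda_n}|\le C(1/n+n/L)$, and the limit exists.
\end{proof}

\begin{proposition}\label{prop:decouple}
Let $\Lambda$ be a cube.
\begin{enumerate}
\item If $B_1,\dots,B_m\subset\Lambda$ are disjoint cubes and $\cA_i$ depends only on the heights in $B_i$, then
\begin{equation}\label{eq:product}
\pi_\Lambda\Big(\bigcap_i\cA_i\Big)\le\prod_ie^{C|\partial B_i|}\,\frac{W_{B_i}(\cA_i)}{Z_{B_i^\circ}}.
\end{equation}
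\item For every cube $B$, not necessarily inside $\Lambda$, and all $\eta\in(0,1)$ and $t,E\ge0$,
\begin{equation}\label{eq:energy}
\pi_\Lambda\big(\cH_B\ge E,\ |\bar\phi_B|\le t\big)\le(2t+1)\exp\big(C_\eta|B|-(1-\eta)E\big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Lemma~\ref{lem:convex} with $S=\bigcup B_i$ and $F$ the set of edges inside some $B_i$. The probability is then at most $G(0)Z_\Lambda^{-1}\prod_iW_{B_i}(\cA_i)$. For $T=\bigcup\partial B_i$ we have $Z_{\Lambda\setminus T}=G(0)\prod_iZ_{B_i^\circ}$, and Lemma~\ref{lem:pin} gives \eqref{eq:product}.

For (2), take $S=B\cap\Lambda$ and $F$ the set of edges inside $B$. Then $G(0)=Z_{\Lambda\setminus S}\le e^{C|B|}Z_\Lambda$. On the event in question, $e^{-\cH_B}\le e^{-(1-\eta)E}e^{-\eta\cH_B}$. We conclude by \eqref{eq:tree}, or by its forest version if $B\not\subset\Lambda$.
\end{proof}

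\section{The rate of a tilted mesoscopic cube}\label{sec:cube}

Throughout this section $p>d$. Let $r=\min(p,d+1)$, so that $V(t)\ge c|t|^r-C$. Let $\cS=\R^d$ if $p<\infty$, and $\cS=(-1,1)^d$ if $p=\infty$. For $s\in\R^d$, let $W_n(s,\eps)$ be the weight of the configurations on $\Lambda_n$ with $|\phi_x-s\cdot x|\le\eps n$ for all $x$. Define
\begin{equation}\label{eq:sigma}
\sigma_\eps(s)=\ff-\limsup_{n\to\infty}n^{-d}\log W_n(s,\eps),\qquad \sigma(s)=\lim_{\eps\downarrow0}\sigma_\eps(s)=\sup_{\eps>0}\sigma_\eps(s).
\end{equation}
Call a function \emph{admissible} if it is continuous and is affine, with slope in $\cS$, on each of finitely many polytopes. The two results of this section are the following.

\begin{proposition}\label{prop:sigma}
The function $\sigma$ is convex, lower semicontinuous and finite on $\cS$, with $\sigma(0)=0$. For each $\eta>0$ there is $c_\eta>0$ such that $\sigma(s)\ge c_\eta|s|^r$ whenever $|s|\ge\eta$.
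\end{proposition}

\begin{proposition}\label{prop:lower}
Let $u$ be admissible on $D=[-K,K]^d$ and vanish near $\partial D$. For every $\delta>0$, as $h\to\infty$,
\[
\pi_{Q_{Kh}}\Big(|\phi_x-hu(x/h)|\le\delta h\ \text{ for all }x\in Q_{Kh}\Big)\ge\exp\Big(-h^d\int_D\sigma(\nabla u)-o(h^d)\Big).
\]
\end{proposition}

\subsection{Pinning the boundary of a cube}
Let $s\in\cS$. Pinning $\phi$ to $s\cdot x$ at every site shows that $W_n(s,\eps)\ge e^{-C_sn^d}$ when $\eps n\ge1$. Hence $\sigma(s)<\infty$. Also $\sigma>-\infty$, by \eqref{eq:tree}.

\begin{lemma}\label{lem:cell}
For $s\in\cS$ and $\eta>0$, there are arbitrarily large $n$ with the following property. For every cube $B$ of side $n$ and every affine function $\ell$ of slope $s$, the configurations on $B$ that are pinned to $\ell$ on $\partial B$ and satisfy $|\phi-\ell|\le n$ have weight at least $\exp(n^d(\ff-\sigma(s)-\eta))$.
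\end{lemma}

\begin{proof}
Constants in this proof may depend on $s$. Let $\kappa=1$ if $p<\infty$, and $\kappa=1-|s|_\infty$ if $p=\infty$. We will choose a large integer $J$ and then a small $\delta>0$. Set $\eps=\kappa\delta/2$ and $k=\lfloor\delta n\rfloor$. Take $n$ large with $W_n(s,\eps)\ge\exp(n^d(\ff-\sigma(s)-\eta/2))$. After a translation and an integer shift of the heights, we may assume that $B=\Lambda_n$ and $|\ell-s\cdot x|\le1$.

By \eqref{eq:tree} with exponent $\frac12$, there is $A=A(s)$ such that the configurations with $\cH_B\le An^d$ carry at least half of $W_n(s,\eps)$. Let $\mathsf d(x)$ be the $\ell^\infty$ distance from $x$ to $B^c$, and consider the shells $\{jk<\mathsf d\le(j+1)k\}$ for $1\le j\le J$. Each edge meets at most two shells. So for some $j$, a subset $\cA$ of these configurations, of weight at least $W_n(s,\eps)/(2J)$, has energy at most $2An^d/J$ on the edges that meet shell $j$.

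Let $B'=\{\mathsf d>(j+1)k\}$, and let $\cA'$ be the set of restrictions to $B'$ of configurations in $\cA$. Integrating along a spanning forest rooted in $B'$ gives
\begin{equation}\label{eq:restrict}
W_{B'}(\cA')\ge e^{-CJ\delta n^d}\,W_B(\cA).
\end{equation}

We now extend each element of $\cA'$ back to $B$. Choose $\phi\in\cA$ that restricts to it. Put $g=\kappa(\mathsf d-jk)_+$, and write $[t]=\lceil t\rceil$ in (Z) and $[t]=t$ in (R). Let $\tilde\phi$ be the pointwise median of $[\ell-g]$, $\phi$ and $[\ell+g]$. On $B'$ we have $g\ge\eps n+2$, so $\tilde\phi=\phi$ there. On $\{\mathsf d\le jk\}$ we have $\tilde\phi=[\ell]$. Everywhere, $\tilde\phi$ lies between $\phi$ and $[\ell]$. On each edge,
\[
|\nabla_e\tilde\phi|\le\max\big(|\nabla_e\phi|,\,\lceil|s|_\infty+\kappa\rceil\big),
\]
and the second term equals $1$ when $p=\infty$.

Let $\phi'$ equal $\phi$ on $B'$ and be pinned to $\tilde\phi$ on $B\setminus B'$. In (Z) this means $\phi'=\tilde\phi$. In (R) it changes each gradient by at most one, and $V(|t|+1)\le C(1+V(t))$. In both cases,
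\[
\cH_B(\phi')\le\cH_{B'}(\phi)+C(A/J+J\delta)n^d .
\]
Each such $\phi'$ is of the form required by the lemma, and together they have measure one. By Fubini's theorem and \eqref{eq:restrict}, the required weight is at least $e^{-C(A/J+J\delta)n^d}\,W_n(s,\eps)/(2J)$. It remains to choose $J$ large and then $\delta$ small.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $u$ be admissible on $D=[0,1]^d$ or $D=[-K,K]^d$, and let $\eta>0$. There is $n_0$ such that the following holds for all large $h$. The configurations on $B=hD\cap\Z^d$ that are pinned to $hu(\cdot/h)$ on $\partial B$, and lie within $n_0$ of it everywhere, have weight at least
\[
\exp\Big(h^d\Big[\ff|D|-\int_D\sigma(\nabla u)-\eta\Big]\Big).
\]
\end{lemma}

\begin{proof}
For each affine piece of $u$, take a large $n$ from Lemma~\ref{lem:cell}. Pack the dilated piece with disjoint cubes of side $n$ inside $B^\circ$, leaving $O(nh^{d-1})$ sites uncovered. In each cube use the configurations of Lemma~\ref{lem:cell}, and pin every uncovered site to $hu(\cdot/h)$. An edge that lies in none of the cubes then has both endpoints pinned to $hu(\cdot/h)$, so its energy is bounded in terms of $u$. (For $p=\infty$, the ceiling of a $1$-Lipschitz function is $1$-Lipschitz.) The number of such edges is $O(h^d/\min n)+O(h^{d-1}\max n)$. Multiplying the weights gives the claim.
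\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
In Lemma~\ref{lem:glue} the boundary heights now lie in $[0,1)$, so the edges leaving $Q_{Kh}$ add energy $O(h^{d-1})$. Divide by $Z_{Q_{Kh}}=\exp((\ff|D|+o(1))h^d)$, and let $\eta\downarrow0$.
\end{proof}

\subsection{Properties of the surface tension}

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
Since $W_n(s',\eps)\le W_n(s,\eps+|s-s'|_1)$, the function $\sigma$ is lower semicontinuous. It is invariant under permutations and sign changes of the coordinates. By Jensen's inequality along lattice lines, every configuration counted in $W_n(s,\eps)$ with $\eps\le1$ has $\cH_{\Lambda_n}\ge(c|s|^r-C)n^d$. Together with \eqref{eq:tree}, this gives
\begin{equation}\label{eq:growth}
\sigma(s)\ge c|s|^r-C .
\end{equation}

\emph{Convexity.} Let $s=ts'+(1-t)s''$ with $s',s''\in\cS$ and $t\in(0,1)$. Put $u(x)=s\cdot x+g((s'-s'')\cdot x)$, where $g$ is a periodic sawtooth function with slopes $1-t$ and $-t$. As the period tends to zero, $u$ tends uniformly to $s\cdot x$, and $\nabla u$ equals $s'$ and $s''$ on proportions of $[0,1]^d$ that tend to $t$ and $1-t$. Lemma~\ref{lem:glue} therefore gives $\sigma_\eps(s)\le t\sigma(s')+(1-t)\sigma(s'')$ for every $\eps$. So $\sigma$ is convex on $\cS$.

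Suppose now that $p=\infty$. Then $\sigma=\infty$ off $[-1,1]^d$. On $[-1,1]^d$, the single configuration $\lceil s\cdot x\rceil$ shows that $\sigma(s)\le\ff+\beta|s|_1$. We claim that equality holds on the boundary, say when $s_1=1$. In a configuration counted by $W_n(s,\eps)$, all but $2\eps n$ of the increments on each line in the first direction equal $1$. There are at most $\exp(C\eps\log(1/\eps)n^d)$ such configurations for large $n$, and each has energy at least $\beta(|s|_1-C\eps)n^d$. This proves the claim. With lower semicontinuity, it follows that the restriction of $\sigma$ to $[-1,1]^d$ is continuous at boundary points. Hence $\sigma$ is convex on $\R^d$.

\emph{The value at zero.} Proposition~\ref{prop:lower} with $u=0$ gives $\sigma(0)\ge0$. By \eqref{eq:avg} and a union bound, $\pi_{\Lambda_n}(\max|\phi|\le\eps n)\ge\frac12$ for large $n$. So $W_n(0,\eps)\ge\frac12Z_{\Lambda_n}$, which gives $\sigma(0)\le0$. Being convex and even, $\sigma$ is nonnegative.

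\emph{Positivity.} Suppose that $\sigma(s)=0$ for some $s\ne0$. By convexity and symmetry, $\sigma$ vanishes near $0$. Take an admissible $u\ge0$ with small slopes, not identically zero, that vanishes near the boundary of $[-1,1]^d$. By Proposition~\ref{prop:lower}, $\pi_{Q_h}(\bar\phi_{Q_h}\ge ch)\ge e^{-o(h^d)}$ for some $c>0$. This contradicts \eqref{eq:avg}. Thus $\sigma>0$ away from $0$, and the last assertion follows from lower semicontinuity and \eqref{eq:growth}.
\end{proof}

\section{The rate and shape of a pinnacle}\label{sec:pinnacle}

The following proposition says that the rate of a pinnacle is already attained in a cube of side $O(h)$. We prove it here for $p>d$, and in Section~\ref{sec:small-p} for $p\le d$.

\begin{proposition}\label{prop:rate}
The constants in $I$ are positive and finite. For every $\eps>0$ there are $K$ and $n=n(h)\le Kh$ such that, for all large $h$,
\begin{align}
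\Ps(\phi_o\ge h)&\le e^{-(1-\eps)I(h)},\label{eq:UB}\\
\pi_{Q_n}(\phi_o\ge h)&\ge e^{-(1+\eps)I(h)}.\label{eq:LB}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:tail}, given Proposition~\ref{prop:rate}]
The upper bound is \eqref{eq:UB}. Let $k=\lceil\eps h\rceil$ and $n=n(h+k)$, so that $Q_{n+1}\subset\Lambda$ for large $h$. By \eqref{eq:avg} and a union bound, $\phi\ge-k$ on $\partial Q_{n+1}$ with probability at least $\frac12$. By monotonicity in the boundary conditions,
\[
\pi_\Lambda(\phi_o\ge h)\ge\tfrac12\,\pi_{Q_n}(\phi_o\ge h+k).
\]
Apply \eqref{eq:LB}, and use that $I(th)/I(h)\to t^{p\wedge d}$ as $h\to\infty$. Both bounds are uniform over cubes containing $Q_{n+1}$, so they pass to $\pi_\infty$.
\end{proof}

For the rest of this section $p>d$.

\subsection{The lower bound}

\begin{lemma}\label{lem:LB}
We have $\fc<\infty$. For every $\eta>0$ there is $K$ such that $\pi_{Q_{Kh}}(\phi_o\ge h)\ge e^{-(\fc+\eta)h^d}$ for all large $h$.
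\end{lemma}

\begin{proof}
A pyramid with small slopes shows that $\fc<\infty$. Let $u\in\cU$ have $u(0)\ge1$ and $\cE(u)\le\fc+\eta/4$. For small $\delta>0$, the function $v=(1-\delta)(u-\delta)_+$ has compact support. Since $\sigma$ is convex with minimum $\sigma(0)=0$, we have $\cE(v)\le\cE(u)$.

Mollifying $v$ does not increase $\cE$, by Jensen's inequality. The gradient of the resulting smooth function takes values in a compact subset of $\cS$, on a neighborhood of which $\sigma$ is continuous. Linear interpolation on a fine regular triangulation therefore gives an admissible, compactly supported $w$ with $w(0)\ge1-3\delta$ and $\cE(w)\le\fc+\eta/2$.

The function $tw(\cdot/t)$ has the same slopes as $w$, and its energy is $t^d\cE(w)$. Take $t=(1-4\delta)^{-1}$, so that its value at $0$ exceeds $1$, and apply Proposition~\ref{prop:lower}. The claim follows if $\delta$ is small enough.
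\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:tight}
For every $A>0$ there is a compact set $\cK\subset C(\R^d)$, consisting of functions in $W^{1,r}_{\rm loc}$, such that $\Ps(u_h\notin\cK)\le e^{-Ah^d}$ for all $h\ge1$.
\end{lemma}

\begin{proof}
For an integer $R\ge1$, let $B=Q_{\lceil Rh\rceil}$. By \eqref{eq:avg} and \eqref{eq:energy}, there is $A_R$ such that
\[
|\bar\phi_B|\le A_Rh\qquad\text{and}\qquad\cH_B\le A_Rh^d
\]
except with probability $2^{-R}e^{-Ah^d}$, for every cube $\Lambda$. On this event, Poincar\'e's inequality bounds the norm of $u_h$ in $W^{1,r}((-R,R)^d)$ by a constant $A_R'$. Let $\cK$ be the set of continuous functions that obey these bounds for all $R$. Since $r>d$, it is compact by Morrey's inequality and the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{lemma}\label{lem:local}
Let $u\in C(\R^d)\cap W^{1,r}_{\rm loc}$ and $0<A<\cE(u)$. Then $u$ has a neighborhood $\mathcal N$ in $C(\R^d)$ such that $\Ps(u_h\in\mathcal N)\le e^{-Ah^d}$ for all large $h$.
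\end{lemma}

\begin{proof}
\emph{Case 1: $\int\sigma(\nabla u)>A$.} We have $\nabla u=0$ almost everywhere on $\{u=0\}$. So there are $R$ and $M$ such that $\int_\Omega g>A$, where
\[
\Omega=\{u\ne0\}\cap(-R,R)^d,\qquad g=\sigma(\nabla u)\wedge M .
\]
Fix $\eta>0$ with $\int_\Omega g>A+3\eta|\Omega|$.

Since $r>d$, the function $u$ is classically differentiable almost everywhere \cite[\S6.2]{EG}. Let $x\in\Omega$ be a point of differentiability and a Lebesgue point of $g$, and put $s=\nabla u(x)$. Choose $\eps>0$ with $\sigma_\eps(s)\ge g(x)-\eta$. Every sufficiently small closed cube $D\subset\Omega$ centered at $x$, of side $\rho$, satisfies
\[
\sup_{y\in D}|u(y)-u(x)-s\cdot(y-x)|\le\eps\rho/4,\qquad |D|\,\sigma_\eps(s)\ge\int_Dg-2\eta|D| .
\]
By Vitali's covering theorem, there are finitely many disjoint such cubes $D_i$, with parameters $s_i,\eps_i,\rho_i$, for which $\sum_i|D_i|\sigma_{\eps_i}(s_i)>A$.

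Let $\mathcal N$ be the set of $v$ such that, for each $i$, on $D_i$ we have
\[
|v-u|<\min\Big(\eps_i\rho_i/4,\ \min_{D_i}|u|\Big).
\]
Take a lattice cube $B_i\subset hD_i$ of side $n_i=(1+o(1))\rho_ih$. If $u_h\in\mathcal N$, then $\phi\ne0$ on $B_i$. So the event is empty unless every $B_i$ lies in $\Lambda$. Furthermore, on this event $\phi$ is within $\eps_i\rho_ih/2$ of a fixed affine function of slope $s_i$ on $B_i$. After a translation and an integer shift, this condition has weight at most $W_{n_i}(s_i,\eps_i)$. By \eqref{eq:product} and Lemma~\ref{lem:pin},
\[
\Ps(u_h\in\mathcal N)\le\prod_i e^{-(\ff+o(1))n_i^d}\,W_{n_i}(s_i,\eps_i).
\]
By \eqref{eq:sigma}, this is at most $e^{-Ah^d}$ for large $h$.

\emph{Case 2: $\int\sigma(\nabla u)\le A$.} Since $\cE(u)>A$, we have $u\notin\cU$. So there are $a>0$ and $x_j\to\infty$ with $|u(x_j)|\ge a$. Fix $R$, and let $D_j=x_j+[-R,R]^d$. The integral of $\sigma(\nabla u)$ over $D_j$ tends to zero. By the last assertion of Proposition~\ref{prop:sigma}, so does the integral of $|\nabla u|^r$. By Morrey's inequality, for some $j$ the function $u$ is within $a/4$ of $u(x_j)$ on $D_j$.

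Let $\mathcal N=\{v:|v-u|<a/4\text{ on }D_j\}$. If $u_h\in\mathcal N$, then $|\bar\phi_B|\ge ah/2$ for a fixed lattice cube $B\subset hD_j$ of side at least $Rh$. By \eqref{eq:avg}, this has probability at most $2\exp(-c(a/2)^\theta R^{d-\theta}h^d)$. Since $\theta<d$, it suffices to take $R$ large.
\end{proof}

\subsection{Proofs of the main results for $p>d$}

\begin{proof}[Proof of Proposition~\ref{prop:rate} for $p>d$, and of Theorem~\ref{thm:shape}]
Take $\cK$ from Lemma~\ref{lem:tight} with $A=\fc+1$, and let $\cK_1=\cK\cap\{u:u(0)\ge1\}$. This set is compact, and $\cE\ge\fc$ on it. Covering it by finitely many neighborhoods from Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:UB2}
\Ps(\phi_o\ge h)\le e^{-(\fc-o(1))h^d}.
\end{equation}

Let $\cO$ be an open set containing all the minimizers in \eqref{eq:cap}. Then $\cE>\fc$ at every point of the compact set $\cK_1\setminus\cO$. The same covering argument gives $\delta>0$ such that, for large $h$,
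\begin{equation}\label{eq:gap}
\Ps(\phi_o\ge h,\ u_h\notin\cO)\le e^{-(\fc+\delta)h^d}.
\end{equation}
If there were no minimizer, we could take $\cO=\emptyset$, contradicting Lemma~\ref{lem:LB}. A minimizer is not constant, so $\fc>0$ by Proposition~\ref{prop:sigma}. Now \eqref{eq:UB2} and Lemma~\ref{lem:LB} give Proposition~\ref{prop:rate}, and hence Theorem~\ref{thm:tail}. Dividing \eqref{eq:gap} by the lower bound of Theorem~\ref{thm:tail} gives Theorem~\ref{thm:shape}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
By \eqref{eq:mid} with $S=\{o\}$, the even sequence $a(h)=-\log\pi_\infty(\phi_o=h)$ is convex, and hence nondecreasing for $h\ge0$. Therefore
\[
h^{-1}\pi_\infty(h\le\phi_o<2h)\le e^{-a(h)}\le\pi_\infty(\phi_o\ge h),
\]
and Theorem~\ref{thm:tail} gives $a(h)\sim\fc h^d$. By convexity, $a(h+1)-a(h)$ lies between the slopes of the chords of $a$ over $[(1-\eps)h,h]$ and $[h,(1+\eps)h]$. Let $h\to\infty$ and then $\eps\downarrow0$.
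\end{proof}

\section{Extension to $p\le d$}\label{sec:small-p}

Here the rate is purely energetic, as in \cite{LMS16} and \cite[\S8.2]{CL26} for $d=2$. Let $\kappa_n=\capa_p$ if $p<d$, and $\kappa_n=\omega_d(\log n)^{1-d}$ if $p=d$.

\begin{lemma}\label{lem:capacity}
If $p<d$ then $0<\capa_p<\infty$. For $p\le d$, as $n\to\infty$:
\begin{enumerate}
\item there is $f$ supported in $Q_n$ with $f(o)=1$ and $\sum_e|\nabla_ef|^p\le(1+o(1))\kappa_n$;
\item every $f:Q_n\to\R$ with $f(o)-\bar f_{Q_n}\ge1$ has $\sum_{e\subset Q_n}|\nabla_ef|^p\ge(1-o(1))\kappa_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p<d$ and $p^*=dp/(d-p)$. Positivity of $\capa_p$ follows from the Sobolev inequality, and (1) holds by definition. For (2), take functions $f_n$ with mean zero, $f_n(o)\ge1$ and bounded energy. By the Sobolev--Poincar\'e inequality, they are bounded in $\ell^{p^*}(Q_n)$. Any subsequential pointwise limit $f$ thus tends to zero at infinity, so $(f-\eta)_+$ is finitely supported. By Fatou's lemma, the limit inferior of the energies is at least $(1-\eta)^p\capa_p$ for every $\eta>0$.

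Let $p=d$, and let $\rho$ be the $\ell^{d/(d-1)}$ norm. Its gradient has $\ell^d$ norm one, and is continuous and homogeneous of degree zero away from $0$. In polar coordinates $x=ty$ with $\rho(y)=1$, we have $dx=\omega_dt^{d-1}\,dt\,\nu(dy)$ for a probability measure $\nu$.

For (1), take $f=(1-\log(\rho\vee1)/\log n)_+$. Then $\int\sum_i|\partial_if|^d=\kappa_n$, and by the continuity of $\nabla\rho$ the lattice sum is asymptotic to this integral.

For (2), let $E$ be the energy of $f$, and $F$ its multilinear interpolation. By Jensen's inequality, $\int_{[-n,n]^d}\sum_i|\partial_iF|^d\le E$. Let $m(t)=\int F(ty)\,\nu(dy)$. H\"older's inequality gives
\[
|m(t)-m(1)|\le(\log n)^{1-1/d}(E/\omega_d)^{1/d}\qquad(1\le t\le n).
\]
Clearly $|m(1)-f(o)|\le CE^{1/d}$. The mean of $F$ on $\{n/2\le\rho\le n\}$ is an average of the values $m(t)$. It is also an average of $f$ with weights $O(n^{-d})$, so by Poincar\'e's inequality it is within $CE^{1/d}$ of $\bar f_{Q_n}$. Hence $1\le E^{1/d}(C+\kappa_n^{-1/d})$, which gives (2).
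\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate} for $p\le d$]
Choose
\[
n=\begin{cases}\lfloor h^a\rfloor\ \text{ with }\ \frac{p-\theta}{d-\theta}<a<\frac pd&\text{if }p<d,\\[3pt]
\lfloor h(\log h)^{-a}\rfloor\ \text{ with }\ \frac{d-1}d<a<\frac{d-1}{d-\theta}&\text{if }p=d.\end{cases}
\]
Then $n\le h$ and $\beta h^p\kappa_n\sim I(h)$. Moreover,
\begin{equation}\label{eq:scales}
n^d=o(I(h))\qquad\text{and}\qquad I(h)=o(h^\theta n^{d-\theta}).
\end{equation}
Fix $\eta>0$. Whenever $|t'-t|\le1$,
\[
(1-\eta)\beta|t|^p-C_\eta\le V(t')\le(1+\eta)\beta|t|^p+C_\eta .
\]

Pin $\phi$ to $hf$ on $Q_n$, with $f$ from Lemma~\ref{lem:capacity}(1). Since $Z_{Q_n}\le e^{Cn^d}$, this gives
\[
\pi_{Q_n}(\phi_o\ge h)\ge\exp\big(-(1+\eta+o(1))I(h)\big).
\]

For the upper bound, \eqref{eq:avg} and \eqref{eq:scales} show that $|\bar\phi_{Q_n}|>\eta h$ has probability at most $e^{-2I(h)}$ for large $h$. If $|\bar\phi_{Q_n}|\le\eta h$ and $\phi_o\ge h$, then Lemma~\ref{lem:capacity}(2) gives $\cH_{Q_n}\ge((1-\eta)^{p+1}-o(1))I(h)$. By \eqref{eq:energy} and \eqref{eq:scales}, this has probability at most $\exp(-((1-\eta)^{p+2}-o(1))I(h))$. Taking $\eta$ small completes the proof.
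\end{proof}

\section{The maximum and the height above a floor}\label{sec:floor}

In this section we prove Theorem~\ref{thm:max}. Write $\pi=\pi_{\Lambda_L}$ and fix a small $\eps>0$. For $a>0$, put
\[
h_a^+=\lceil(1+\eps)h_a\rceil,\qquad h_a^-=\lfloor(1-\eps)h_a\rfloor .
\]
By Proposition~\ref{prop:rate} and the symmetry $\phi\mapsto-\phi$, there are $\delta>0$ and $n=O(h_a)$ such that, for large $L$,
\begin{equation}\label{eq:two}
\max_x\pi(\pm\phi_x\ge h_a^+)\le L^{-a-\delta},\qquad \pi_{Q_n}(\pm\phi_o\ge h_a^-)\ge L^{-a+\delta}.
\end{equation}

Let $\Lambda'$ be the set of sites at distance at least $\eps L$ from $\Lambda_L^c$. Pack $\Lambda'$ with disjoint translates $B_1,\dots,B_m$ of $Q_{n+1}$, covering all but $O(\eps L^d)$ sites of $\Lambda_L$. Then $m=L^{d-o(1)}$. To \emph{expose the grid} is to condition on all heights outside $\bigcup_iB_i^\circ$. Once this is done, the interiors $B_i^\circ$ are independent.

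\subsection{The maximum}

\begin{proof}[Proof of Theorem~\ref{thm:max}(1)]
Take $a=d$. By \eqref{eq:two} and a union bound, $\max\phi<h_d^+$ with high probability.

Let $k=\lceil\eps h_d\rceil$ and expose the grid. By \eqref{eq:avg}, each $B_i$ has $\phi\ge-k$ on $\partial B_i$ with probability $1-o(1)$. By Markov's inequality, with high probability at least $m/2$ of the cubes have this property. By monotonicity and \eqref{eq:two}, each of these has height at least $h_d^--k$ at its center with conditional probability at least $L^{-d+\delta}$. Since $mL^{-d+\delta}\to\infty$, one of them does so with high probability.
\end{proof}

\subsection{The height above a floor}

\begin{lemma}\label{lem:floor}
The event $\cF=\{\phi\ge0\text{ on }\Lambda'\}$ has $\pi(\cF)\ge\exp(-L^{d-\theta+o(1)})$.
\end{lemma}

\begin{proof}
Let $k=\lceil\log^2L\rceil$. By \eqref{eq:avg}, in any cube of side at most $L$ we have $\max|\phi|\le k$ with probability $1-o(1)$.

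In (Z), let $\psi(x)$ be the $\ell^\infty$ distance from $x$ to $\Lambda_L^c$, and let $T=\{x\in\Lambda_L:\psi(x)\le k\}$. By Lemma~\ref{lem:pin},
\[
\pi(\phi=\psi\text{ on }T)\ge e^{-C|T|}\,Z_{\Lambda_L\setminus T}/Z_{\Lambda_L}\ge e^{-CkL^{d-1}}.
\]
Given this event, the surface on the cube $\Lambda_L\setminus T$ has boundary conditions $k$, so it is nonnegative with probability $1-o(1)$.

In (R), let $\psi$ equal $k$ on $\Lambda'$ and vanish off $\Lambda_L$, with $|\nabla_e\psi|\le Ck/(\eps L)$. Let $\cA$ be the event that $\max|\phi|\le k$ and $\sum_e|\nabla_e\phi|^{p-2}\le C_0L^d$. By \eqref{eq:grad}, $\pi(\cA)\ge\frac12$ for a large constant $C_0$. On $\cA$, the upper bound on $V''$ gives
\[
\cH(\phi+\psi)+\cH(\phi-\psi)-2\cH(\phi)\le C_\eps k^2L^{d-2}.
\]
Since $\cA$ is symmetric under $\phi\mapsto-\phi$, the inequality of arithmetic and geometric means gives
\[
\pi(\phi-\psi\in\cA)=\E\Big[\mathbf 1_{\cA}\,\tfrac12\big(e^{\cH(\phi)-\cH(\phi+\psi)}+e^{\cH(\phi)-\cH(\phi-\psi)}\big)\Big]\ge\tfrac12e^{-C_\eps k^2L^{d-2}}.
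\]
The event on the left implies $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}(2)]
Take $a=\theta$ in \eqref{eq:two}.

\emph{Most sites are high.} Call $B_i$ \emph{low} if $\phi\le h_\theta^--1$ on $\partial B_i$, and \emph{rough} if two of its heights differ by at least $\eps h_\theta$.

Expose the grid. By monotonicity and \eqref{eq:two}, a low cube has a negative height at its center with conditional probability at least $L^{-\theta+\delta}$. Hence
\begin{equation}\label{eq:low}
\pi(\cF,\ \text{at least }\eps m\text{ cubes are low})\le\exp\big(-\eps mL^{-\theta+\delta}\big)=\exp\big(-L^{d-\theta+\delta-o(1)}\big).
\end{equation}

Next fix $j$ of the cubes, and an ordered pair of sites $x_i,y_i$ in each. Join each pair by a path of length at most $Ch_\theta$ inside its cube. Apply \eqref{eq:grad} with $q$ equal to $t$ times the signed indicator of these disjoint paths, where $t\in(0,1]$. This gives
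\[
\pi\big(\phi_{y_i}-\phi_{x_i}\ge\eps h_\theta\text{ for all }j\text{ pairs}\big)\le\exp\big(-(t\eps-Ct^2)jh_\theta\big),
\]
and we take $t$ small. There are at most $2^m$ choices of the cubes, and $(Ch_\theta)^{2dj}$ choices of the pairs. Since $h_\theta\to\infty$, we obtain
\begin{equation}\label{eq:rough}
\pi(\text{at least }\eps m\text{ cubes are rough})\le e^{-m}=\exp\big(-L^{d-o(1)}\big).
\end{equation}

Both \eqref{eq:low} and \eqref{eq:rough} are $o(\pi(\cF))$, by Lemma~\ref{lem:floor}. In a cube that is neither low nor rough, all heights are at least $(1-3\eps)h_\theta$. So, with high probability under $\pi(\cdot\mid\cF)$,
\begin{equation}\label{eq:high}
\#\{x\in\Lambda_L:\phi_x<(1-3\eps)h_\theta\}\le C\eps L^d ,
\end{equation}
where $C$ depends only on $d$. This event is increasing, and $\pi_L^+$ dominates $\pi(\cdot\mid\cF)$. Hence \eqref{eq:high} also holds with high probability under $\pi_L^+$.

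\emph{The average is not too high.} By monotonicity in the boundary conditions, $\pi_L^+$ is dominated by the law of $h_\theta^++\phi$, where $\phi$ has law $\pi(\cdot\mid\phi\ge-h_\theta^+)$. By FKG and \eqref{eq:two},
\[
\pi(\phi\ge-h_\theta^+)\ge\exp\big(-2L^{d-\theta-\delta}\big).
\]
By \eqref{eq:avg}, $\pi(\bar\phi_{\Lambda_L}\ge1)\le2\exp(-cL^{d-\theta})$, which is much smaller. Thus $\bar\phi_{\Lambda_L}\le h_\theta^++1$ with high probability under $\pi_L^+$.

Combining this with \eqref{eq:high} and $\phi\ge0$, we get, with high probability,
\[
\sum_{x\in\Lambda_L}|\phi_x-h_\theta|=\sum_{x\in\Lambda_L}(\phi_x-h_\theta)+2\sum_{x\in\Lambda_L}(h_\theta-\phi_x)_+\le C\eps\,h_\theta L^d .
\]
Since $\eps$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
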